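\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pro}{\operatorname{Pr}}
\newcommand{\dd}{\operatorname{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for nilpotent/abelian Hall $\pi$-subgroups]
{A short proof of a criterion for\\ nilpotent/abelian Hall
$\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the classification of finite simple groups, Hung, Mar\'oti and
Mart\'inez proved that a finite group with many conjugacy classes of
$\pi$-elements has a nilpotent, or even abelian, Hall
$\pi$-subgroup. We prove their theorem by a short counting argument
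that does not use the classification. The same argument gives the
exact bound for nilpotency when $\pi$ is a finite set of at least
two odd primes.
\end{abstract}

\maketitle

\section{Introduction}

Write $k(G)$ for the number of conjugacy classes of a finite group
$G$. The proportion of commuting pairs in $G\times G$ is
$\Pro(G)=k(G)/|G|$, and a group in which this proportion is large is
close to being abelian. Gustafson \cite{Gustafson} showed that a
non-abelian group has $\Pro(G)\leq 5/8$. In terms of the least prime
$p$ dividing $|G|$, the bound is $(p^2+p-1)/p^3$ for non-abelian
groups \cite[Lemma 4.2]{BGMN} and $1/p$ for non-nilpotent groups
\cite[Lemma 2]{GR}.

These facts have analogues for a set of primes $\pi$. Denote by
$k_\pi(G)$ the number of conjugacy classes of $\pi$-elements of $G$
and by $|G|_\pi$ the $\pi$-part of $|G|$, and put
\[
\dd_\pi(G):=k_\pi(G)/|G|_\pi .
\]
Mar\'oti and Nguyen \cite{MN} obtained an abelian Hall
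$\pi$-subgroup from the condition $\dd_\pi(G)>5/8$. Our purpose is
to give a simple proof of the following extension of their result,
which is \cite[Theorem 1.1]{HMM}.

\begin{thm}[Hung, Mar\'oti, Mart\'inez]\label{thm:main}
Let $\pi$ be a set of primes with least element $p$, and let $G$ be
a finite group with $\dd_\pi(G)>\frac1p$. Then $G$ has a nilpotent
Hall $\pi$-subgroup $L$, and $|L'|\leq p$. If in addition
$\dd_\pi(G)>\frac{p^2+p-1}{p^3}$, then $L$ is abelian.
\end{thm}

The only earlier proof known to us is the one in \cite{HMM}. It
reduces the problem to simple groups and, by a result of Moret\'o
\cite{Moreto}, to two primes. When $2\in\pi$ it then applies a
theorem of Tong-Viet \cite[Theorem A]{TV} that rests on Glauberman's
$Z^*$-theorem. When $2\notin\pi$ it goes through the alternating
groups, the sporadic groups and the groups of Lie type.

The proof given here is an induction on $|\pi|$ which involves no
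simple groups and treats all primes alike. Beyond Sylow theory and
basic properties of character degrees, it needs only the three
textbook results in Lemma \ref{lem:classical}. If, for some prime in
$\pi$, a Sylow subgroup is central in its normalizer, then
Burnside's transfer theorem produces a Hall $\pi$-subgroup. If not,
the Sylow normalizers fuse so many elements that a direct count
finishes the proof.

The closest precedent is the proof of \cite[Theorem 1]{MN}. There
the classes of $(\pi\setminus\{3\})$-elements are sorted according
to whether they meet the centralizer of a Sylow $3$-subgroup, and we
borrow this idea. What we add is Proposition \ref{pro:count}, which
also takes the action of the Sylow normalizer into account and
thereby gains the factor of $2$ that is needed.

It is asked in \cite[Section 6]{HMM} what the exact bound for
nilpotency is when $2\notin\pi$. As a by-product, our count settles
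this for finite sets $\pi$.

\begin{thm}\label{thm:odd}
Let $\pi$ be a set of at least two odd primes, and let $p<q$ be its
two least elements. Every finite group $G$ with
$\dd_\pi(G)>\frac{1}{2p}+\frac1{2q}$ has a nilpotent Hall
$\pi$-subgroup. The bound is best possible whenever $\pi$ is finite.
\end{thm}

Section \ref{sec:Pr} contains the one estimate on $\Pro(G)$ that we
use. Section \ref{sec:Hall} deals with a Sylow subgroup that is
central in its normalizer. In Section \ref{sec:count} we carry out
the count and prove Theorem \ref{thm:main}. Theorem \ref{thm:odd} is
proved in Section \ref{sec:examples}. All groups are finite.

\section{Commuting probability}\label{sec:Pr}

The following lemma and its proof are standard, see
\cite[Lemma 2]{GR} and \cite[Section 2]{HMM}.

\begin{lem}\label{lem:Pr}
Let $p$ be a prime and $L$ a group whose order has no prime divisor
less than $p$. Then
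\begin{equation}\label{eq:Pr}
\Pro(L)\leq \frac1{p^2}+\frac{p^2-1}{p^2|L'|}.
\end{equation}
If $\Pro(L)>\frac1p$, then $|L'|\leq p$ and $L$ is nilpotent. If
$\Pro(L)>\frac{p^2+p-1}{p^3}$, then $L$ is abelian.
\end{lem}

\begin{proof}
The degree of a non-linear irreducible character of $L$ divides
$|L|$, so it is at least $p$. Hence
$|L|\geq |L:L'|+p^2(k(L)-|L:L'|)$, which is \eqref{eq:Pr}. The
right-hand side of \eqref{eq:Pr} is at most $\frac1p$ when
$|L'|\geq p+1$, and it is at most $\frac{p^2+p-1}{p^3}$ when
$|L'|\geq p$, that is, when $L'\neq1$. Finally, if $|L'|=p$, then
$|L:\bC_L(L')|$ divides both $p-1$ and $|L|$. Thus $L'$ is central
and $L$ is nilpotent.
\end{proof}

\section{Hall $\pi$-subgroups}\label{sec:Hall}

We shall use three classical results. They are Burnside's normal
complement theorem \cite[Theorem 5.13]{Isaacs}, Wielandt's theorem
\cite{Wielandt}, and a standard property of coprime action
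\cite[Lemma 3.32]{Isaacs}.

\begin{lem}\label{lem:classical}
Let $G$ be a group, $r$ a prime and $\pi$ a set of primes.
\begin{enumerate}[\rm(i)]
\item If $R\in\Syl_r(G)$ and $\bN_G(R)=\bC_G(R)$, then $G$ has a
normal $r$-complement.
\item If $H$ is a nilpotent Hall $\pi$-subgroup of $G$, then every
$\pi$-subgroup of $G$ lies in a conjugate of $H$.
\item If an $r$-group $X$ acts by automorphisms on an $r'$-group
$K$, and $S\in\Syl_s(K)$ is $X$-invariant, then
$\bC_S(X)\in\Syl_s(\bC_K(X))$.
\end{enumerate}
\end{lem}

If a Hall $\pi$-subgroup $L$ meets every conjugacy class of
$\pi$-elements of $G$, then $k_\pi(G)\leq k(L)$, and so
\begin{equation}\label{eq:star}
\dd_\pi(G)\leq \Pro(L).
\end{equation}
By Lemma \ref{lem:classical}(ii) this is the case whenever $L$ is
nilpotent. In particular $k_p(G)\leq |G|_p$ for every prime $p$. We
need \eqref{eq:star} in one further situation. It is covered by a
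theorem of Hall \cite[Theorem D5]{Hall}, but a direct proof is
short.

\begin{lem}\label{lem:central}
Let $\pi=\sigma\cup\{r\}$ with $r\notin\sigma$, and let
$R\in\Syl_r(G)$. Suppose that $\bN_G(R)=\bC_G(R)$ and that $G$ has a
nilpotent Hall $\sigma$-subgroup. Then $R$ normalizes such a
subgroup $H$, and the Hall $\pi$-subgroup $L=HR$ satisfies
\eqref{eq:star}.
\end{lem}

\begin{proof}
Let $K$ be the normal $r$-complement given by Lemma
\ref{lem:classical}(i), and let $H$ be a nilpotent Hall
$\sigma$-subgroup of $G$. Then $H\leq K$. By Lemma
\ref{lem:classical}(ii) and the Frattini argument, $G=K\bN_G(H)$.
Thus $\bN_G(H)$ contains a Sylow $r$-subgroup of $G$, and after
conjugating $H$ we may assume that it contains $R$.

Every $\pi$-element of $G$ is conjugate to a product $xy$, where
$x\in R$ and $y$ is a $\sigma$-element of $\bC_K(x)$. The Sylow
subgroups of $H$ are normalized by $x$, so Lemma
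\ref{lem:classical}(iii) shows that $\bC_H(x)$ is a nilpotent Hall
$\sigma$-subgroup of $\bC_K(x)$. By Lemma \ref{lem:classical}(ii),
$y^c\in H$ for some $c\in\bC_K(x)$. Then $(xy)^c=xy^c\in L$.
\end{proof}

\section{Counting classes of $\pi$-elements}\label{sec:count}

We start with an observation of Robinson, see
\cite[Proposition 5]{MN}.

\begin{lem}\label{lem:sum}
Let $\pi=\mu\cup\{p\}$ with $p\notin\mu$, and let $Y$ be a set of
representatives of the conjugacy classes of $\mu$-elements of $G$.
Then
\[
k_\pi(G)=\sum_{y\in Y}k_p(\bC_G(y)).
\]
Consequently $\dd_\tau(G)\leq\dd_\sigma(G)\leq1$ for all sets of
primes $\sigma\subseteq\tau$.
\end{lem}

\begin{proof}
Every $\pi$-element is conjugate to a product $xy$ with $y\in Y$ and
$x$ a $p$-element of $\bC_G(y)$. Two such products $xy$ and $x'y'$
are conjugate exactly when $y=y'$ and $x,x'$ are conjugate in
$\bC_G(y)$. This proves the formula. Each summand is at most
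$|G|_p$, so $\dd_\pi(G)\leq\dd_\mu(G)$. For the last assertion,
remove the primes dividing $|G|$ one at a time and note that
$\dd_\emptyset(G)=1$.
\end{proof}

The next lemma is an orbit count of the kind used in
\cite[Proposition 9]{MN} and \cite[Proposition 4.7]{HMM}. The
constant in it is that of \cite[Theorem D]{TV}.

\begin{lem}\label{lem:fusion}
If $P\in\Syl_p(G)$ and $\bN_G(P)\neq\bC_G(P)$, then
$k_p(G)\leq\frac{p+1}{2p}|P|$.
\end{lem}

\begin{proof}
The fixed points of $\bN_G(P)$ on $P$ form a proper subgroup $Z$, so
$|Z|\leq|P|/p$. By Sylow's theorem $k_p(G)$ is at most the number of
$\bN_G(P)$-orbits on $P$, and this is at most
$|Z|+\frac12(|P|-|Z|)\leq\frac{p+1}{2p}|P|$.
\end{proof}

We come to the key step.

\begin{pro}\label{pro:count}
Let $\pi=\mu\cup\{p\}$ with $p\notin\mu$, let $P\in\Syl_p(G)$ and
put $C=\bC_G(P)$. If $\bN_G(P)\neq C$, then
\[
k_\pi(G)\leq\frac{|P|}{p}\Big(k_\mu(G)+\frac{p-1}{2}\,k_\mu(C)\Big).
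\]
\end{pro}

\begin{proof}
For a $\mu$-element $y\in G$, let $m(y)$ be the number of conjugacy
classes of $C$ contained in $y^G$. With $Y$ as in Lemma
\ref{lem:sum}, we have $|Y|=k_\mu(G)$ and
$\sum_{y\in Y}m(y)=k_\mu(C)$. By that lemma it is enough to show
that
\begin{equation}\label{eq:local}
k_p(\bC_G(y))\leq\frac{|P|}{p}\Big(1+\frac{p-1}{2}\,m(y)\Big).
\end{equation}

If $m(y)=0$, then $y$ centralizes no conjugate of $P$, and so
$k_p(\bC_G(y))\leq|\bC_G(y)|_p\leq|P|/p$. If $m(y)\geq2$, then the
right-hand side of \eqref{eq:local} is at least $|P|$ and there is
nothing to prove.

Let $m(y)=1$. We may assume that $y\in C$, so that
$P\in\Syl_p(\bC_G(y))$. Take $n\in\bN_G(P)\setminus C$. As $n$
normalizes $C$, we have $y^n\in y^G\cap C=y^C$, and so $y^{nc}=y$
for some $c\in C$. Now $nc$ is an element of $\bC_G(y)$ that
normalizes $P$ without centralizing it. Lemma \ref{lem:fusion},
applied to $\bC_G(y)$, gives \eqref{eq:local}.
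\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Primes other than $p$ that do not divide $|G|$ can be removed from
$\pi$, so we may take $\pi$ to be finite. We argue by induction on
$|\pi|$, for all groups at once. By Lemma \ref{lem:Pr}, it suffices
to find a Hall $\pi$-subgroup $L$ satisfying \eqref{eq:star}. If
$|\pi|=1$, a Sylow subgroup will do, so let $|\pi|\geq2$.

\smallskip
\emph{Case 1: $\bN_G(R)=\bC_G(R)$ for some $r\in\pi$ and
$R\in\Syl_r(G)$.} Put $\sigma=\pi\setminus\{r\}$. By Lemma
\ref{lem:sum} we have $\dd_\sigma(G)>1/p\geq1/\min\sigma$, so $G$
has a nilpotent Hall $\sigma$-subgroup by induction. Lemma
\ref{lem:central} now provides $L$.

\smallskip
\emph{Case 2: there is no such $r$.} Put $\mu=\pi\setminus\{p\}$ and
$q=\min\mu$. Let $P\in\Syl_p(G)$ and $C=\bC_G(P)$. Lemmas
\ref{lem:sum} and \ref{lem:fusion} give
$\dd_\mu(G)\leq\dd_q(G)\leq\frac{q+1}{2q}$. If
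$k_\mu(C)\leq|G|_\mu/q$, then Proposition \ref{pro:count} yields
\begin{equation}\label{eq:final}
\dd_\pi(G)\leq\frac1p\Big(\frac{q+1}{2q}+\frac{p-1}{2q}\Big)
=\frac1{2p}+\frac1{2q}.
\end{equation}
This is less than $1/p$, contrary to the hypothesis.

Therefore $|C|_\mu\geq k_\mu(C)>|G|_\mu/q$. A proper divisor of
$|G|_\mu$ is at most $|G|_\mu/q$, so $|C|_\mu=|G|_\mu$ and
$\dd_\mu(C)>1/q$. By induction $C$ has a nilpotent Hall
$\mu$-subgroup $H$. Then $L=P\times H$ is a nilpotent Hall
$\pi$-subgroup of $G$, and hence it satisfies \eqref{eq:star}.
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

Inequality \eqref{eq:final} is stronger than Theorem \ref{thm:main}
requires. In this section we show that it gives the true bound for
odd primes.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
As before, we may take $\pi$ to be finite and use induction on
$|\pi|$. We distinguish the same two cases. In Case 2, inequality
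\eqref{eq:final} still contradicts the hypothesis, so the same
argument, with Theorem \ref{thm:main} applied to $C$, gives a
nilpotent Hall $\pi$-subgroup.

In Case 1, the group $G$ has a nilpotent Hall
$(\pi\setminus\{r\})$-subgroup. This is clear if $|\pi|=2$.
Otherwise it follows from Lemma \ref{lem:sum} and induction, since
removing a prime from $\pi$ does not increase the bound. Let $L=HR$
be as in Lemma \ref{lem:central}, and suppose that $L$ is not
nilpotent. Then some $x\in R$ acts nontrivially on a Sylow
$s$-subgroup $S$ of $H$. Put $a=|S:\bC_S(x)|$, so that $a\geq s$.
From $|S|\equiv|\bC_S(x)|\pmod r$ we get $a\equiv1\pmod r$, and so
$a\geq2r+1$ because $a$ and $r$ are odd. As $r$ and $s$ are distinct
members of $\pi$, it follows that $a\geq q$ and $a\geq2p+1$.
Moreover $a=|x^S|\leq|L'|$, since $x^S\subseteq xL'$. By
\eqref{eq:star} and \eqref{eq:Pr},
\[
\dd_\pi(G)\leq\frac1{p^2}+\frac{p^2-1}{p^2a}
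\leq\frac1{2p}+\frac1{2a}\leq\frac1{2p}+\frac1{2q}.
\]
Here the middle inequality is equivalent to $(p-2)a\geq p^2-2$,
which holds because $(p-2)(2p+1)-(p^2-2)=p(p-3)\geq0$. This
contradiction proves the first assertion.

Now let $\pi$ be finite. By Dirichlet's theorem there is a prime
$\ell$ with $\ell\equiv p+1\pmod{p^2}$, $\ell\equiv q-1\pmod{q^2}$
and $\ell\equiv2\pmod r$ for all $r\in\pi\setminus\{p,q\}$. Let
$G=\SL(2,\ell)$, a group of order $\ell(\ell^2-1)$. Since every such
$r$ is at least $7$, we have $|G|_\pi=pq$. The classes of
$\ell'$-elements of $G$ correspond bijectively to the pairs of
eigenvalues $\{\lambda,\lambda^{-1}\}$, where
$\lambda\in\mathbb{F}_{\ell^2}$ satisfies $\lambda^{\ell-1}=1$ or
$\lambda^{\ell+1}=1$. For a $\pi$-element, $\lambda$ has order $1$,
$p$ or $q$. Thus
\[
k_\pi(G)=1+\frac{p-1}2+\frac{q-1}2
\qquad\text{and}\qquad
\dd_\pi(G)=\frac1{2p}+\frac1{2q}.
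\]
As $G$ has no element of order $pq$, it has no nilpotent Hall
$\pi$-subgroup.
\end{proof}

The restriction to odd primes is necessary, as the symmetric group
of degree $3$ shows for $\pi=\{2,3\}$.

Finally, it is tentatively suggested in \cite[Section 6]{HMM} that
the bound $1/p$ in Theorem \ref{thm:main} might be replaced by
$f(p)=\frac{n(p)+p^2-1}{p^2n(p)}$, where $n(p)$ is the prime
following $p$. The examples above rule this out. For $\pi=\{7,11\}$
they have $\dd_\pi(G)=\frac{63}{539}$, whereas
$f(7)=\frac{59}{539}$.

\end{document}
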